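\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title[The density of real algebraic numbers]{An elementary proof of Koleda's theorem\\on the density of real algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koleda found an asymptotic formula, with a remainder uniform over all intervals, for the number of real algebraic numbers of degree $n$ and height at most $Q$ in an interval.
We give a short self-contained proof of his theorem in full.
The roots are counted as the points at which a polynomial without constant term takes integer values.
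On an interval of monotonicity this amounts to counting the integers in an interval, and that count gives both the density and the error term.
No estimate for lattice points in multidimensional regions and no formula for zeros of random polynomials is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Farey fractions of order $Q$ become equidistributed in $[0,1]$ as $Q$ grows.
For algebraic numbers of higher degree the corresponding question stayed open for a long time.
In 1970, A.~Baker and W.~M.~Schmidt \cite{BS} showed that every interval contains many well-spaced algebraic numbers of bounded degree and height.
In 1971, H.~Brown and K.~Mahler \cite{BM} considered the real roots of integer polynomials as generalized Farey sequences.
The limiting distribution was determined by D.~Koleda \cite{Ko}, who announced the result in 2012 and gave the complete proof in 2014.
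The purpose of this paper is to simplify that proof.

The argument in \cite{Ko} has two analytic parts.
First, the space of coefficients is divided into regions according to the number of roots in the given interval, and the lattice points of each region are counted by H.~Davenport's theorem on semialgebraic sets \cite{Dav}.
Second, a weighted sum of the volumes of these regions is differentiated with respect to the interval.
This requires a Jacobian, evaluated as a resultant, and a bound for the measure of the polynomials with two close roots.

In 2015, F.~G\"otze, Koleda (Kaliada) and D.~Zaporozhets \cite{GKZ1} extended the asymptotic formula to tuples of conjugates.
They kept the first part and replaced the second by a formula of Kac--Rice type for the zeros of a random polynomial (compare \cite{Kac}), which is derived in \cite{GKZ2} from the coarea formula.
Their later paper \cite{GKZ3} treats more general heights, and counts the lattice points by showing that the boundaries of the regions have Lipschitz parametrizations.

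Here these regions do not appear, and both parts are replaced by one lemma about functions of one variable (Lemma~\ref{lm-key}).
We borrow the idea of singling out the constant term of the polynomial.
It is used to compute volumes in \cite[Section 3]{Ko}, and most explicitly in \cite[proof of Theorem 2.1]{GKZ2}, which is the earlier argument closest to ours.
Behind it is the classical fact that the variation of a function is the integral, over all levels, of the number of times the level is attained \cite{Ban}.
Our observation is that one can work with the \emph{integer} levels directly, and that the same subdivision into intervals of monotonicity controls the rounding of all the other coefficients.
The arithmetic steps are the standard ones, also used in \cite{Ko}: a bound for the number of reducible polynomials, M\"obius inversion and Liouville's inequality.
They are carried out below as well.

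We now fix the notation.
The height $H(P)$ of a real polynomial $P$ is the largest absolute value of its coefficients.
The minimal polynomial $P_\alpha$ of an algebraic number $\alpha$ is normalized to have coprime integer coefficients and positive leading coefficient, and $H(\alpha)=H(P_\alpha)$.
We write $\#M$ for the cardinality of a set $M$, $|I|$ for the length of an interval $I$, and $\mathbf{1}\{\cdot\}$ for the indicator of a condition.
As usual, $\zeta$ is the Riemann zeta function and $\mu$ is the M\"obius function.
For $\bp=(p_1,\dots,p_n)\in\R^n$ put
\[
\|\bp\|=\max_{1\le k\le n}|p_k|,\qquad f_\bp(x)=p_1x+p_2x^2+\dots+p_nx^n.
\]
The degree $n\ge2$ is fixed, and \emph{all constants implied by the symbol $O$ depend on $n$ alone}.
Let $\ell(2)=1$, and $\ell(n)=0$ for $n\ge3$.

\begin{definition}
For $S\subseteq\R$ and real $Q\ge1$, the \emph{counting function} $\Phi_n(Q,S)$ is the number of algebraic numbers $\alpha\in S$ of degree $n$ with $H(\alpha)\le Q$.
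The \emph{counting density} is
\begin{equation}\label{eq-phi}
\phi_n(x)=\int\limits_{\Delta_n(x)}|f_\bp'(x)|\,d\bp,
\qquad
\Delta_n(x)=\{\bp\in\R^n:\ \|\bp\|\le1,\ |f_\bp(x)|\le1\}.
\end{equation}
\end{definition}

\begin{theorem}[{Koleda \cite[Theorem 1.1]{Ko}}]\label{thm}
For every $Q\ge2$ and every interval $I\subseteq\R$, bounded or not,
\begin{equation}\label{eq-main}
\Phi_n(Q,I)=\frac{Q^{n+1}}{2\zeta(n+1)}\int\limits_I\phi_n(x)\,dx+O\!\left(Q^n(\ln Q)^{\ell(n)}\right).
\end{equation}
The function $\phi_n$ is continuous and positive on $\R$, and
\begin{equation}\label{eq-sym}
\phi_n(-x)=\phi_n(x)\quad(x\in\R),\qquad \phi_n(1/x)=x^2\phi_n(x)\quad(x\ne0).
\end{equation}
For each rational $r$ there is $c=c(n,r)>0$ such that, for $I=(r-c/Q,\,r+c/Q)$, the remainder in \eqref{eq-main} is asymptotic to a non-zero constant times $Q^n$ as $Q\to\infty$.
\end{theorem}

The last assertion supplies infinitely many intervals $I=I(Q)$ for which the remainder has true order $Q^n$.

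\section{Auxiliary lemmas}

\begin{lemma}\label{lm-key}
Let $I\subseteq[-1,1]$ be an interval and let $T>0$. For $\ba,\bp\in\R^n$ define
\begin{align*}
\nu(\ba)&=\#\{x\in I:\ f_\ba(x)\in\Z\cap[-T,T]\}\quad(\ba\ne\mathbf{0}),\qquad \nu(\mathbf{0})=0,\\
V(\bp)&=\int_I|f_\bp'(x)|\,\mathbf{1}\{|f_\bp(x)|\le T\}\,dx.
\end{align*}
If $\|\ba-\bp\|\le1/2$, then $|\nu(\ba)-V(\bp)|\le(2n-1)(n+1)$.
\end{lemma}

\begin{proof}
Each of $f_\ba$, $f_\bp$ is either zero or has at most $n-1$ critical points.
Hence $I$ is a disjoint union of at most $2n-1$ intervals on which each of the two polynomials is strictly monotone or identically zero.
Let $J$ be one of these intervals, and consider the (possibly empty) intervals
\[
A=f_\ba(J)\cap[-T,T],\qquad B=f_\bp(J)\cap[-T,T].
\]
The contribution of $J$ to $V(\bp)$ is $|B|$, by the substitution $y=f_\bp(x)$.
If $\ba\ne\mathbf{0}$, its contribution to $\nu(\ba)$ is the number of integers in $A$, which differs from $|A|$ by at most~$1$.
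If $\ba=\mathbf{0}$, this contribution and $|A|$ are both zero.

On $[-1,1]$ we have $|f_\ba-f_\bp|\le n/2$.
So the left endpoints of $f_\ba(J)$ and $f_\bp(J)$ are at most $n/2$ apart, and so are the right endpoints.
The symmetric difference of these two intervals thus has measure at most $n$, whence $\bigl||A|-|B|\bigr|\le n$.
The two contributions of $J$ therefore differ by at most $n+1$, and we sum over $J$.
\end{proof}

The next bound and the method of its proof are classical; see \cite{vdW}, \cite{Kuba}.

\begin{lemma}\label{lm-red}
For $Q\ge1$, there are $O\!\left(Q^n(\ln 2Q)^{\ell(n)}\right)$ integer polynomials of degree $n$ and height at most $Q$ that are reducible over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
By Gauss's lemma, such a polynomial is a product $gh$ of integer polynomials of degrees $k$ and $n-k$, where $1\le k\le n/2$. Fix $k$.
The function $H(gh)$ is continuous and positive on the compact set of pairs of real polynomials with $\deg g\le k$, $\deg h\le n-k$ and $H(g)=H(h)=1$.
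By homogeneity, $H(g)H(h)\le C\,H(gh)$ for some $C=C(n)\ge1$.
So it suffices to count the integer pairs with $H(g)H(h)\le X$, where $X=CQ$.

For an integer $t\in[1,X]$ there are $O(t^k)$ choices of $g$ with $H(g)=t$, since some coefficient equals $\pm t$.
There are $O((X/t)^n)$ choices of $h$ with $H(h)\le X/t$, since $h$ has at most $n$ coefficients.
As $k-n\le-n/2$, the number of pairs is $O\bigl(X^n\sum_{t\le X}t^{-n/2}\bigr)$, which gives the stated bound.
\end{proof}

\begin{lemma}\label{lm-phi}
The function $\phi_n$ is positive and continuous, and satisfies \eqref{eq-sym}.
\end{lemma}

\begin{proof}
The set $\Delta_n(x)$ contains a neighbourhood of the origin, and $f_\bp'(x)$ is a non-zero linear form in $\bp$. Hence $\phi_n(x)>0$.
The function $x\mapsto|f_\bp'(x)|\,\mathbf{1}\{|f_\bp(x)|\le1\}$ is continuous at a given point $x_0$ unless $f_\bp(x_0)=\pm1$, which holds only for a null set of $\bp$.
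So $\phi_n$ is continuous, by bounded convergence on $[-1,1]^n$.
The substitution $p_k\mapsto(-1)^kp_k$ shows that $\phi_n$ is even.

Now fix $x\ne0$, and put $p_0=-f_\bp(x)$ and $\bq=(p_{n-1},\dots,p_1,p_0)$.
The linear map $\bp\mapsto\bq$ has determinant $\pm x^n$.
Evaluating the identity $p_n+f_\bq(t)=t^n\bigl(p_0+f_\bp(1/t)\bigr)$ and its derivative at $t=1/x$ gives
\[
f_\bq(1/x)=-p_n,\qquad f_\bq'(1/x)=-x^{2-n}f_\bp'(x).
\]
Thus $\bp\in\Delta_n(x)$ and $\bq\in\Delta_n(1/x)$ both mean that $|p_0|,\dots,|p_n|\le1$.
Changing variables in \eqref{eq-phi}, we get $\phi_n(1/x)=|x|^n|x|^{2-n}\phi_n(x)=x^2\phi_n(x)$.
\end{proof}

\section{The proof of the main theorem}

The properties of $\phi_n$ are given by Lemma~\ref{lm-phi}.
To prove \eqref{eq-main}, suppose first that $I\subseteq[-1,1]$, and put $\omega=\int_I\phi_n(x)\,dx$. Note that $\omega=O(1)$.

For real $Q\ge1$, let $N(Q)$ be the number of pairs $(P,x)$ in which $P$ is a non-constant integer polynomial with $\deg P\le n$ and $H(P)\le Q$, and $x\in I$ is a root of $P$.
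Take $T=\lfloor Q\rfloor+1/2$, so that $[-T,T]$ and $[-Q,Q]$ contain the same integers.
If $P=a_0+f_\ba$, then $P(x)=0$ means $f_\ba(x)=-a_0$. Hence
\[
N(Q)=\sum_{\ba\in\Z^n,\ \|\ba\|\le T}\nu(\ba).
\]
The unit cubes centred at these $(2T)^n$ points $\ba$ tile $[-T,T]^n$.
Integrating the estimate of Lemma~\ref{lm-key} over each cube, we obtain
\begin{equation}\label{eq-cubes}
\Bigl|N(Q)-\int_{[-T,T]^n}V(\bp)\,d\bp\Bigr|\le(2n-1)(n+1)(2T)^n.
\end{equation}
By Fubini's theorem and the scaling $\bp\mapsto T\bp$,
\begin{equation}\label{eq-fubini}
\int_{[-T,T]^n}V(\bp)\,d\bp=\int_I\int_{T\Delta_n(x)}|f_\bp'(x)|\,d\bp\,dx=\omega T^{n+1}.
\end{equation}
Since $|T-Q|\le1/2$, it follows that $N(Q)=\omega Q^{n+1}+O(Q^n)$.

Let $M(Q)$ be the number of those pairs in which $P$ has degree $n$ and is irreducible over~$\mathbb{Q}$.
Each polynomial occurs in at most $n$ pairs, and only $O(Q^n)$ of the polynomials have degree less than $n$.
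So Lemma~\ref{lm-red} gives
\[
M(Q)=\omega Q^{n+1}+O\!\left(Q^n(\ln2Q)^{\ell(n)}\right)\qquad(Q\ge1).
\]
The pairs counted by $M(Q)$ are exactly the pairs $(\pm dP_\alpha,\alpha)$, where $\alpha\in I$ has degree $n$ and $d$ is a positive integer with $dH(\alpha)\le Q$.
Thus $M(Q)=2\sum_{d\le Q}\Phi_n(Q/d,I)$, and by M\"obius inversion
\begin{align*}
2\Phi_n(Q,I)&=\sum_{d\le Q}\mu(d)M(Q/d)\\
&=\omega Q^{n+1}\sum_{d\le Q}\frac{\mu(d)}{d^{n+1}}
+O\Bigl(Q^n(\ln2Q)^{\ell(n)}\sum_{d\le Q}\frac1{d^n}\Bigr).
\end{align*}
In the last line the first sum is $1/\zeta(n+1)+O(Q^{-n})$ and the second is $O(1)$.
As $\ln 2Q\le2\ln Q$ for $Q\ge2$, this proves \eqref{eq-main} for $I\subseteq[-1,1]$.

Next let $I$ lie in $(1,\infty)$ or in $(-\infty,-1)$. Then $I^{-1}=\{1/x:x\in I\}$ is a subinterval of $[-1,1]$.
Passing from $\alpha\ne0$ to $1/\alpha$ reverses the coefficients of the minimal polynomial, up to sign, so $\Phi_n(Q,I)=\Phi_n(Q,I^{-1})$.
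By \eqref{eq-sym}, the integrals of $\phi_n$ over $I$ and over $I^{-1}$ are equal too.
Hence \eqref{eq-main} holds for $I$.
An arbitrary interval is a disjoint union of at most three intervals of the kinds considered, and \eqref{eq-main} follows in general.

It remains to prove the last assertion.
Write $r=u/v$ with integers $u$ and $v\ge1$, and put $K=n^2(|r|+1)^{n-1}$ and $c=1/(Kv^n)$.
Let $P$ be an integer polynomial of degree $n$ and height at most $Q$, irreducible over $\mathbb{Q}$.
Since $n\ge2$, the integer $v^nP(r)$ is not zero.
Also $|P'|\le KQ$ on $[r-1,r+1]$.
For $x\in I=(r-c/Q,\,r+c/Q)$ we therefore have
\[
|P(x)-P(r)|<Kc=v^{-n}\le|P(r)|,
\]
so $P(x)\ne0$.
Thus $\Phi_n(Q,I)=0$.
Because $\phi_n$ is continuous and positive, the remainder in \eqref{eq-main} equals
\[
-\frac{Q^{n+1}}{2\zeta(n+1)}\int_I\phi_n(x)\,dx\ \sim\ -\frac{c\,\phi_n(r)}{\zeta(n+1)}\,Q^n\qquad(Q\to\infty).
\]
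This finishes the proof of Theorem~\ref{thm}. \qed

\section{Final remarks}

\paragraph{\bf Remark 1}
The proof of \eqref{eq-main} also applies to $n=1$.
There are then no reducible polynomials to discard, but the sum $\sum_{d\le Q}d^{-n}$ grows logarithmically, so the remainder is $O(Q\ln Q)$.
Formula \eqref{eq-phi} gives $\phi_1(x)=\min(1,x^{-2})$.
As in \cite[Remark 1]{Ko}, one recovers the equidistribution of the Farey fractions.

\medskip

\paragraph{\bf Remark 2}
The analytic part of the proof is explicit in the degree.
Let $Q$ be a positive integer, and choose the $n+1$ coefficients of a polynomial independently and uniformly from $\{-Q,\dots,Q\}$.
Let $Z(I)$ be the number of its distinct roots in an interval $I\subseteq[-1,1]$, with $Z(I)=0$ for the zero polynomial.
Dividing \eqref{eq-cubes} and \eqref{eq-fubini} by $(2T)^{n+1}=(2Q+1)^{n+1}$ gives
\[
\Bigl|\mathbb{E}\,Z(I)-2^{-n-1}\int_I\phi_n(x)\,dx\Bigr|\le\frac{(2n-1)(n+1)}{2Q+1}.
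\]
No logarithm occurs here. For $n=2$ it enters \eqref{eq-main} only when the reducible polynomials are removed.

\end{document}
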